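\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}[coro]{Proposition}
\newtheorem{lemm}[coro]{Lemma}

\title{The orders of growth of Brouwer homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We characterize the generalized entropies of Brouwer homeomorphisms. Apart from the linear growth of the translation, they are exactly the generalized entropies, at least quadratic, of arbitrary homeomorphisms of compact metric spaces with a single non-wandering point. Each of them is attained by a real-analytic area preserving diffeomorphism of the plane. Up to a linear change of time we give an explicit list, which is attained by real-analytic Hamiltonian flows. This refines a theorem of Hauseux and Le Roux, and corrects and completes a theorem of Correa and de Paula.
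\end{abstract}

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space, and let $S(n,\varepsilon)$ be the largest cardinality of an $(n,\varepsilon)$-separated set. We call $f$ a \emph{wandering system} if all points are wandering except one fixed point $\infty$. The main example is the extension to the sphere of a \emph{Brouwer homeomorphism}, that is, of an orientation preserving homeomorphism of the plane without fixed point. For these systems $S(n,\varepsilon)$ grows at most polynomially, and the exponent, as $\varepsilon\to0$, is Marco's polynomial entropy~\cite{Mar13}. Hauseux and Le Roux~\cite{HLR19} proved that the polynomial entropies of Brouwer homeomorphisms form the set $\{1\}\cup[2,+\infty]$, and that the value $1$ singles out the conjugates of a translation.

Correa and Pujals~\cite{CPu} introduced an invariant that retains the whole order of growth. For positive non-decreasing sequences, write $a\preceq b$ if $a/b$ is bounded, and $a\asymp b$ if $a\preceq b\preceq a$. The classes $[a]$ form an ordered set $\bbO$, with Dedekind--MacNeille completion $\overline\bbO$. The \emph{generalized entropy} of $f$ is
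$$
o(f)=\sup_{\varepsilon>0}\,[S(n,\varepsilon)]\in\overline\bbO .
$$
It is a conjugacy invariant, and it determines the polynomial entropy. Its values on Brouwer homeomorphisms were studied by Correa and de Paula~\cite{CP23b}, under a doubling hypothesis which we discuss below.

Our purpose is to find all these values. In section~\ref{s.wandering} we reduce the entropy of a wandering system to a counting problem for the following objects. A \emph{sparse family} is a collection $\cK$ of subsets of $\bbZ$ of uniformly bounded finite cardinality, called \emph{patterns}, which contains $\{0\}$ and is stable under translating and taking subsets. Its \emph{complexity} $p_\cK(n)$ is the number of patterns included in $[1,n]$. In section~\ref{s.brouwer} we realize these complexities in the plane. The translation has generalized entropy $[n]$, and for the other Brouwer homeomorphisms we obtain the following results.

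\begin{theo}\label{theo.all}
For $o\in\overline\bbO$ the following are equivalent.
\begin{enumerate}
\item $o=o(f)$ for a Brouwer homeomorphism $f$ which is not conjugate to a translation.
\item The same holds with $f$ a real-analytic area preserving diffeomorphism of $\bbR^2$.
\item $o\geq[n^2]$, and $o$ is the generalized entropy of some wandering system.
\item $o\geq[n^2]$, and $o=\sup_m[p_{\cK_m}]$ for some sequence $(\cK_m)$ of sparse families.
\end{enumerate}
\end{theo}

Thus the quadratic lower bound is the only constraint imposed by the plane. To make the list explicit, call a sequence $a$ \emph{admissible} if
$$
a(n)/n \text{ is non-decreasing,}\quad\text{and}\quad n^2\preceq a(n)\preceq n^d \text{ for some } d .
$$
Call $o\in\overline\bbO$ \emph{linearly invariant} if $[a(n)]\leq o$ implies $[a(2n)]\leq o$. For $o=[a]$ this means $a(2n)\preceq a(n)$, and for $o=o(f)$ it means $o(f^2)=o(f)$.

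\begin{theo}\label{theo.list}~
\begin{enumerate}
\item If a Brouwer homeomorphism $f$ is not conjugate to a translation, then $o(f)=\sup_m[a_m]$ for some admissible sequences $a_1,a_2,\dots$
\item Conversely, given admissible sequences $a_1,a_2,\dots$, there is a Brouwer homeomorphism $f$, the time one map of a real-analytic Hamiltonian flow on $\bbR^2$, such that $o(f)=\sup_m[p_m]$, where $a_m(n)\preceq p_m(n)\preceq a_m(C_mn)$ for some integers $C_m$.
\item A linearly invariant $o\neq[n]$ is the generalized entropy of a Brouwer homeomorphism if and only if it is the supremum of countably many admissible orders. It is then attained by the time one map of a real-analytic Hamiltonian flow.
\end{enumerate}
\end{theo}

The closest earlier statement is Theorem~1.2 of~\cite{CP23b} (we refer to the arXiv version). It asserts that every supremum of countably many linearly invariant orders $[a]$ which lies between $[n^2]$ and $\sup_d[n^d]$ is attained on the sphere. It is extended to other surfaces in~\cite{MPS25}. In this generality the assertion does not hold: the monotonicity of $a(n)/n$ is missing, see Example~1 in section~\ref{ss.growth}. Regular orders such as $[n^2\log n]$ are not affected. Point~3 above is the corrected statement, together with its converse.

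It is suggested in~\cite{CP23b} that the best possible hypothesis might be the bounded jump property $a(n+1)\preceq a(n)$. Example~2 shows that this is not sufficient, even for admissible sequences. So the change of time in point~2 cannot be removed. Linear invariance is not necessary either: we find Brouwer homeomorphisms with $o(f^2)\neq o(f)$. Classifications up to a linear change of time are known for hereditary languages~\cite{BZ21} and for general subshifts~\cite{GMZ24}.

Like those of~\cite{HLR19,CP23b}, our examples are made by gluing translations, a method that goes back to Nakayama~\cite{Nak95} and to B\'eguin and Le Roux~\cite{BLR03}. When translations are glued along half-planes, the transition times run along a curve, and every lattice point near this curve contributes to the entropy. The new ingredient in Theorem~\ref{theo.all} is a gluing for which we can choose the lattice points that contribute, while the rest of the curve costs only $O(n^2)$.

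Two questions are left open, both about orders which are not linearly invariant. For these our characterization is the combinatorial condition~4 of Theorem~\ref{theo.all}, and we do not have a criterion by numerical inequalities. Nor do we know whether all those that occur are attained by flows.

\section{Generalized entropy of wandering dynamics}\label{s.wandering}

\subsection{Context}

In this section $f:X\to X$ is a wandering system, with $X\neq\{\infty\}$. A set is $(n,\varepsilon)$-separated if any two of its points are more than $\varepsilon$ apart at some time $t\in\{0,\dots,n-1\}$. In the complete lattice $\overline\bbO$, the supremum of $[a]$ and $[b]$ is $[a+b]$. Countable suprema are handled by a diagonal argument.

\begin{lemm}\label{lemm.diagonal}
If $[b]\leq\sup_m[a_m]$, then $b\preceq a_1+\dots+a_m$ for some $m$.
\end{lemm}

\begin{proof}
Let $A_m=a_1+\dots+a_m$. If the conclusion fails, there are $0=n_0<n_1<\cdots$ with $b(n_m)>mA_m(n_m)$. Set $A(n)=A_m(n)$ for $n_{m-1}<n\leq n_m$. Then $A$ is non-decreasing and $a_m\preceq A$ for all $m$. Hence $b\preceq A$, which contradicts $b(n_m)>mA(n_m)$.
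\end{proof}

In particular a countable supremum of linearly invariant orders $[a_m]$ is linearly invariant. Moreover $o(f^2)=\sup_\varepsilon[S(2n,\varepsilon)]$ by uniform continuity, so the lemma shows that $o(f)$ is linearly invariant exactly when $o(f^2)=o(f)$.

\subsection{Coding}

Let $K$ be a non-empty compact subset of $X\setminus\{\infty\}$. It is covered by finitely many wandering sets, so the number of visits of an orbit to $K$ is bounded by some integer $M(K)$. Therefore
$$
\cK(K)=\{F\subset\bbZ:\ \text{there is } x \text{ with } f^t(x)\in K \text{ for all } t\in F\}
$$
is a sparse family. We write $p_K$ for its complexity. The next statement is a variant of the coding formulae of~\cite{HLR19,CP23a}. Allowing subsets of the visiting times makes the proof short.

\begin{prop}\label{prop.coding}
We have $o(f)=\sup_K[p_K]$. The supremum may be taken along an exhaustion of $X\setminus\{\infty\}$ by a sequence of compact sets.
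\end{prop}

\begin{proof}
Given a small $\varepsilon$, let $K=\{x: d(x,\infty)\geq\varepsilon/2\}$, and partition $K$ into $L$ pieces of diameter at most $\varepsilon$. To a point associate the set of times $t\in[0,n-1]$ at which its orbit is in $K$, and the pieces visited at these times. This map is injective on every $(n,\varepsilon)$-separated set. So $S(n,\varepsilon)\leq L^{M(K)}p_K(n)$.

Conversely, given $K$, take $\varepsilon<d(\infty,K)$ and let $K'$ be the closed $\varepsilon$-neighborhood of $K$. Let $E$ be a maximal $(n,\varepsilon)$-separated set. Every orbit segment of length $n$ stays within $\varepsilon$ of the orbit of a point of $E$. Hence every pattern of $\cK(K)$ in $[0,n-1]$ is included in the set of visiting times to $K'$ of a point of $E$. So $p_K(n)\leq2^{M(K')}S(n,\varepsilon)$. The last assertion holds because $p_K$ increases with $K$.
\end{proof}

\subsection{Growth of sparse families}\label{ss.growth}

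\begin{lemm}\label{lemm.growth}
Let $p$ be the complexity of a sparse family whose patterns have at most $M$ elements.
\begin{enumerate}
\item $n+1\leq p(n)\leq(n+1)^M$, and $p(n+h)\leq2^hp(n)$.
\item (convexity) The sequence $(p(n)-1)/n$ is non-decreasing.
\item (slow variation) With $c=2^{1-M}$, we have $p(n+\lfloor n^c\rfloor)\preceq p(n)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first point is clear. The difference $p(n)-p(n-1)$ counts the patterns in $[1,n]$ that contain $n$. By translation invariance it is non-decreasing. As $p(0)=1$, this gives the second point.

Let $D_r(n)$ be the number of patterns of cardinality $r$ in $[1,n]$ that contain $n$. For $r\geq2$ and any integer $h\geq1$,
$$
D_r(n)\leq \frac{p(n)}h+(h-1)D_{r-1}(n).
$$
Indeed, if such a pattern has minimum at least $h$, then its translates by $0,-1,\dots,-(h-1)$ lie in $[1,n]$, and distinct patterns have distinct translates. Otherwise there are at most $h-1$ choices for its minimum, and removing the minimum leaves a pattern counted by $D_{r-1}(n)$.

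Starting from $D_1(n)=1\leq p(n)/n$ and taking $h=\lceil n^{2^{1-r}}\rceil$, we get by induction $D_r(n)\leq r\,n^{-2^{1-r}}p(n)$. Summing over $r$ gives $p(n)-p(n-1)\leq M^2n^{-c}p(n)$. So for large $n$,
$$
p(n+\lfloor n^c\rfloor)\leq(1-M^2n^{-c})^{-n^c}p(n),
$$
and the factor on the right is bounded.
\end{proof}

If $o(f)=[a]$, then $a\asymp p_K$ for some $K$, by Lemma~\ref{lemm.diagonal} and Proposition~\ref{prop.coding}. This excludes the two orders below for every wandering system. In both examples $n_k=4^{3^k}$, so that $n_{k+1}=n_k^3$, and the sequence is taken constant for $n\leq n_0$.

\paragraph{Example 1}
Let $a(n)=\max(n_k^3,\,n^4/n_k^3)$ for $n_k\leq n\leq n_{k+1}$. Then $n^2\preceq a\preceq n^3$ and $a(2n)\leq16a(n)$, so $[a]$ is linearly invariant. But $a$ is constant on $[n_k,n_k^{3/2}]$, where $a(n)/n$ drops by the unbounded factor $n_k^{1/2}$. By convexity, $[a]$ is not the generalized entropy of a wandering system.

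\paragraph{Example 2}
Let $a(n)=n\max\big(n,\min(n_k^2,\,2^{n-n_k}n_k)\big)$ for $n_k\leq n<n_{k+1}$. From $n_0$ on this sequence is admissible, and $a\preceq n^3$ and $a(n+1)\preceq a(n)$. But $a(n_k+\log_2n_k)\geq n_k\,a(n_k)$. By slow variation, $[a]$ is not the generalized entropy of a wandering system.

\subsection{Spreading the patterns}

The \emph{gaps} of a set $\{x_0<\dots<x_d\}$ are the numbers $x_i-x_{i-1}$; they form its \emph{gap vector}. An \emph{escaping sequence} is a sequence $\bg=(g(k))_{k\geq0}$ of vectors of $\bbZ_{>0}^d$, for some $d\geq1$, each of whose coordinates tends to $+\infty$. Let $\cK_\bg$ be the sparse family generated by the sets whose gap vector is one of the $g(k)$, and let $p_\bg$ be its complexity. Our surfaces will be Hausdorff only if all gaps tend to infinity, so we need the following reduction.

\begin{prop}\label{prop.spreading}
For every sparse family $\cK$ there are finitely many escaping sequences $\bg^1,\dots,\bg^q$ such that
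$$
p_{\bg^1}+\dots+p_{\bg^q}\asymp p_\cK+n^2 .
$$
\end{prop}

\begin{proof}
Let $M\geq2$ bound the cardinality of the patterns, and write $p=p_\cK$. Define scales by $G_0=1$ and $G_{k+1}=(3MG_k)^{2^M}$.

Consider a pattern $F=\{x_0<\dots<x_d\}$ of diameter at least $G_M$, and let $j\geq M$ be such that $G_j\leq\diam F<G_{j+1}$. Since $F$ has fewer than $M$ gaps, there is $k\in\{j-M,\dots,j-1\}$ such that no gap lies in $[G_k,G_{k+1})$. Let $k=k(F)$ be the smallest one, and set
$$
F^*=\{x_i+iG_k:\ 0\leq i\leq d\}.
$$
This operation commutes with translations. Let $\cK^*$ be the sparse family generated by the sets $F^*$ and by all pairs of integers, and let $p^*$ be its complexity.

The gaps of $F^*$ exceed $G_{k(F)}$, and up to translation only finitely many $F$ have a given value of $k(F)$. So for each $d$, the gap vectors of the sets $F^*$ with $d$ gaps either can be listed as an escaping sequence, or are finite in number. In the latter case they generate only $O(n)$ patterns in $[1,n]$. The pairs come from the escaping sequence $g(k)=k+1$, whose complexity is of order $n^2$. It thus suffices to prove that $p^*\asymp p+n^2$.

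\paragraph{Lower bound}
Clearly $n^2\preceq p^*$. Only $O(n)$ patterns $F\subset[1,n]$ of $\cK$ have diameter less than $G_M$. For the other ones $G_{k+1}\leq G_j\leq n$, so $MG_k\leq n^c$ with $c=2^{1-M}$, and $F^*\subset[1,n+\lfloor n^c\rfloor]$. Moreover
$$
G_j\leq\diam F^*\leq2\diam F<G_{j+2}.
$$
So $F^*$ leaves at most two choices for $j$, hence at most $2M$ choices for $k$, and $F^*$ and $k$ determine $F$. Therefore $p(n)\leq O(n)+2M\,p^*(n+\lfloor n^c\rfloor)$. Slow variation for $\cK^*$ gives $p\preceq p^*$.

\paragraph{Upper bound}
We need only count the patterns $H\subset[1,n]$ of $\cK^*$ with at least three elements. Such a pattern is $H=\{x_i+iG_k:i\in I\}$, for some $F$ and $k=k(F)$ as above and some $I\subset\{0,\dots,M-1\}$. Let $H'$ be the translate of $\{x_i:i\in I\}$ with the same minimum as $H$. Then $H'\in\cK$ and $H'\subset[1,n]$. The triple $(H',I,k)$ determines $H$, and there are at most $2^Mp(n)$ pairs $(H',I)$.

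Suppose first that $\diam H'\geq G_{k+1}$. We also have $\diam H'<G_{j+1}\leq G_{k+M+1}$, so $H'$ leaves at most $M$ choices for $k$. This accounts for at most $M2^Mp(n)$ patterns.

Suppose now that $\diam H'<G_{k+1}$. By the choice of $k$, the gaps of $F$ between $x_{\min I}$ and $x_{\max I}$ are all less than $G_k$. Hence $G_k\leq\diam H\leq2MG_k$. If $G_{k+1}>n$, then $G_k\leq n<G_{k+1}$, so $k$ is determined by $n$ and we get at most $2^Mp(n)$ patterns. If $G_{k+1}\leq n$, then $\diam H\leq n^{1/M}$, and we get at most $n(1+n^{1/M})^{M-1}\leq2^Mn^2$ patterns. Altogether $p^*\preceq p+n^2$.
\end{proof}

\section{Generalized entropy of Brouwer homeomorphisms}\label{s.brouwer}

An escaping sequence is called a \emph{path} if consecutive terms differ by at most $1$ in each coordinate. The two theorems rest on the following statements.

\begin{prop}\label{prop.realization}
Let $\bg^1,\bg^2,\dots$ be escaping sequences such that $o=\sup_m[p_{\bg^m}]\geq[n^2]$.
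\begin{enumerate}
\item There is a real-analytic area preserving diffeomorphism $f$ of $\bbR^2$, orientation preserving and without fixed point, such that $o(f)=o$.
\item If all the $\bg^m$ are paths, $f$ may be taken to be the time one map of a real-analytic Hamiltonian flow.
\end{enumerate}
\end{prop}

\begin{lemm}\label{lemm.path}
For every admissible sequence $a$ there are a path $\bg$ and an integer $C$ such that $a(n)\preceq p_\bg(n)\preceq a(Cn)$.
\end{lemm}

Let us first deduce the theorems. For a translation, the patterns of each $\cK(K)$ have bounded diameter, so $o(f)=[n]$. If a Brouwer homeomorphism $f$ is not conjugate to a translation, there are compact sets $U,V$ and an integer $k_0$ such that $f^k(U)$ meets $V$ for every $k\geq k_0$; see the beginning of section~3 of~\cite{HLR19}. Then $\cK(U\cup V)$ contains every pair of diameter at least $k_0$, and $o(f)\geq[n^2]$.

This proves $1\Rightarrow3$ in Theorem~\ref{theo.all}. Proposition~\ref{prop.coding} gives $3\Rightarrow4$. Propositions~\ref{prop.spreading} and~\ref{prop.realization} give $4\Rightarrow2$; the resulting map is not conjugate to a translation because $o\neq[n]$. The implication $2\Rightarrow1$ is trivial.

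For point~1 of Theorem~\ref{theo.list}, we have $o(f)=\sup_K[p_K(n)-1+n^2]$, and these sequences are admissible by Lemma~\ref{lemm.growth}. Point~2 follows from Lemma~\ref{lemm.path} and Proposition~\ref{prop.realization}. If $o=\sup_m[a_m]$ is linearly invariant, then $[a_m(C_mn)]\leq o$ for all $m$, so the map given by point~2 has entropy $o$. With point~1, this proves point~3.

\subsection{Gluing translations along a common domain}\label{ss.gluing}

Let $J$ be an open interval and $P_0=\bbR\times J$, with coordinates $(u,s)$. We denote by $T$ the translation by $(1,0)$, both on $P_0$ and on $\bbR^2$. A \emph{model} is an injective, non-surjective, real-analytic map $\Psi:P_0\to\bbR^2$ which commutes with $T$, satisfies $\Psi^*(dx\wedge dy)=du\wedge ds$, and whose first coordinate differs from $u$ by at most $1$.

Let $\psi_1,\psi_2,\dots:J\to\bbR$ be real-analytic functions such that
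\begin{equation}\label{eq.diverge}
\text{for } i\neq j,\quad |\psi_i(s)-\psi_j(s)|\to+\infty \text{ as } s \text{ tends to either end of } J.
\end{equation}
Take copies $P_1,P_2,\dots$ of $\bbR^2$, and identify each point $(u,s)$ of $P_0$ with
$$
\Phi_i(u,s)=\Psi(u-\psi_i(s),s)\in P_i
$$
for every $i\geq1$. The quotient space $P$ is the union of the open sets $P_i$, and $P_i\cap P_j=P_0$ for $i\neq j$. The maps $\Phi_i$ are real-analytic, preserve the area form and commute with $T$. So $P$ carries real-analytic charts and an area form $\omega$, and $T$ induces a real-analytic diffeomorphism $f$ of $P$ which preserves $\omega$ and has no fixed point.

\begin{lemm}\label{lemm.plane}
There is a real-analytic diffeomorphism from $P$ onto $\bbR^2$ which carries $\omega$ to $dx\wedge dy$.
\end{lemm}

\begin{proof}
We first show that $P$ is Hausdorff. Suppose a sequence converges both to $z\in P_i$ and to $z'\in P_j$. If $i=j$ then $z=z'$. Otherwise the sequence eventually lies in $P_0$; call its terms $(u_k,s_k)$. Both $u_k-\psi_i(s_k)$ and $u_k-\psi_j(s_k)$ are bounded. By~\eqref{eq.diverge}, $s_k$ stays in a compact subset of $J$, and then $u_k$ is bounded. So a subsequence converges to a point of $P_0$, which must equal both $z$ and $z'$.

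The surface $P$ is second countable, and it is simply connected by van Kampen's theorem. It is not compact, since no finite union of the $P_i$ covers it. So it is smoothly diffeomorphic to the plane. Its area is infinite. By a theorem of Greene and Shiohama~\cite{GS79}, two positive smooth area forms of infinite total area on the plane are diffeomorphic. This gives a smooth diffeomorphism $h:\bbR^2\to P$ with $h^*\omega=dx\wedge dy$.

In the strong $C^1$ topology, real-analytic maps between real-analytic manifolds are dense and diffeomorphisms form an open set (see~\cite[Chapter~2]{Hir76}). So there is a real-analytic diffeomorphism $h_1:\bbR^2\to P$ with $h_1^*\omega=w\,dx\wedge dy$ and $w>1/2$. The map $h_2(x,y)=(x,\int_0^yw(x,t)\,dt)$ is a real-analytic diffeomorphism of $\bbR^2$, and $h_2\circ h_1^{-1}$ has the required property.
\end{proof}

We will use two models. The \emph{flat model} is the inclusion of $\bbR\times(-1,1)$ in $\bbR^2$. For it, the coordinate $y$ is a well defined real-analytic function on $P$. Its Hamiltonian flow is the horizontal flow of each $P_i$, whose time one map is $f$.

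The \emph{channel model} is given by the next lemma. It sends a horizontal line with $|s|$ large to a curve that spends most of its time far from the $x$-axis, in vertical channels around the lines $x\in\frac12+\bbZ$.

\begin{lemm}\label{lemm.channel}
There is a model $\Psi$ with $J=\bbR$ such that:
\begin{enumerate}
\item $\Psi(0,s)\in\{0\}\times(-2,2)$ for every $s$;
\item for all $R,\delta>0$ there is $s_0$ such that, if $|s|\geq s_0$ and $\Psi(u,s)\in\bbR\times[-R,R]$, then $\dist(u,\bbZ)<\delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Z(s)=\int_0^1e^{s^2\sin^2\pi x}dx$ and $\rho(x,s)=e^{s^2\sin^2\pi x}/Z(s)$. Set
$$
U(x,s)=\int_0^x\rho(t,s)\,dt,\qquad Y(x,s)=\int_0^s\rho(x,t)\,dt .
$$
The maps $A(x,s)=(U(x,s),s)$ and $B(x,s)=(x,Y(x,s))$ are real-analytic and injective. They commute with $T$, and they have the same Jacobian $\rho>0$. The function $U$ increases with $x$ and equals $x$ at the integers, so $A$ is onto and $|U-x|\leq1$. We put $\Psi=B\circ A^{-1}$.

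By Jensen's inequality $Z(s)\geq e^{s^2/2}$. Hence $|Y(0,s)|\leq\int_0^\infty e^{-t^2/2}dt<2$. This proves the first point, and shows that $(0,2)$ is not in the image. So $\Psi$ is a model.

Since $\rho(\frac12,t)\geq1$, we have $Y(\frac12,R+1)>R$. Choose $\eta\in(0,\frac12)$ such that $Y(x,R+1)>R$ whenever $|x-\frac12|<\eta$. The function $Y$ is odd and increasing in $s$. So if $|s|\geq R+1$ and $|Y(x,s)|\leq R$, then $x\in\bbZ+[-\frac12+\eta,\frac12-\eta]$. On this set $\sin^2\pi x$ is bounded away from $1$, whereas $Z(s)e^{-\lambda s^2}\to+\infty$ for every $\lambda<1$. Hence $\rho(x,s)\to0$ uniformly on this set as $|s|\to\infty$, and so does $\dist(U(x,s),\bbZ)$.
\end{proof}

\subsection{Construction of $f$}

Let $\bg^1,\bg^2,\dots$ be as in Proposition~\ref{prop.realization}, with $g^m(k)\in\bbZ_{>0}^{d_m}$. Cut the positive integers into consecutive \emph{blocks} $I_1,I_2,\dots$, where $I_m$ has $d_m+1$ elements. An index $i$ is \emph{inner} if $i+1$ lies in the same block. If $i$ is inner and is the $\ell$-th element of $I_m$, let $e_i(k)$ be the $\ell$-th coordinate of $g^m(k)$. If $i$ is not inner, let $e_i(k)=k+1$. In all cases $e_i(k)\to+\infty$ as $k\to\infty$. Set
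$$
t_i(k)=\sum_{\ell<i}e_\ell(k).
$$
Then $\{t_i(k):i\in I_m\}$ has gap vector $g^m(k)$. We now interpolate the $e_i$ by continuous functions $\gamma_i$ on $[0,+\infty)$.

\paragraph{General case}
We use the channel model. Let $\theta_i=2^{-i-1}$, so that $\sum_{i\geq1}\theta_i=\frac12$. The functions $\gamma_i$ are defined as follows, for each integer $k\geq0$.
\begin{itemize}
\item If $\sigma\geq0$ and $|\sigma-k|\leq\frac14$, then $\gamma_i(\sigma)=e_i(k)+4|\sigma-k|\,\theta_i$ when $i$ is inner, and $\gamma_i(\sigma)=e_i(k)+\theta_i$ otherwise.
\item In $[k+\frac14,k+\frac34]$ we choose pairwise disjoint non-trivial closed intervals, one for each $i$. On its own interval $\gamma_i$ goes linearly from $e_i(k)+\theta_i$ to $e_i(k+1)+\theta_i$. It is constant on each side of that interval, within $[k+\frac14,k+\frac34]$.
\end{itemize}
Put $\varphi_i(s)=\sum_{\ell<i}\gamma_\ell(|s|)$ for $s\in\bbR$. The point of this definition is that three of the $\varphi_i$ can be nearly congruent modulo $1$ only near a prescribed pattern.

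\begin{lemm}\label{lemm.resonance}
Let $s\in\bbR$, and let $I\subset\{1,\dots,N\}$ have at least three elements. Assume that $\dist(\varphi_j(s)-\varphi_i(s),\bbZ)<\theta_N$ for all $i,j\in I$. Then $I$ is included in one block, and there is $k$ such that $|\varphi_i(s)-t_i(k)|\leq\frac12$ for every $i$.
\end{lemm}

\begin{proof}
Suppose that $|s|$ is at distance more than $\frac14$ from the integers. Then $\gamma_\ell(|s|)\in\bbZ+\theta_\ell$ for all $\ell$ but at most one. Among three elements of $I$ we can find two, $i<j$, such that the exceptional index is not in $[i,j)$. Then $\varphi_j(s)-\varphi_i(s)$ is congruent modulo $1$ to $\sum_{i\leq\ell<j}\theta_\ell\in[\theta_N,\frac12]$, a contradiction.

So $|s|$ is within $\frac14$ of an integer $k$. Each $\gamma_\ell(|s|)-e_\ell(k)$ then lies in $[0,\theta_\ell]$, which gives the estimate. This difference equals $\theta_\ell$ when $\ell$ is not inner. If two elements $i<j$ of $I$ were in distinct blocks, $\varphi_j(s)-\varphi_i(s)$ would again be congruent to a number in $[\theta_N,\frac12]$.
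\end{proof}

By the first point of Lemma~\ref{lemm.channel}, there is a continuous function $\epsilon:\bbR\to(0,1]$, tending to $0$ at $\pm\infty$, such that
\begin{equation}\label{eq.window}
|u|\leq\epsilon(s)\ \Longrightarrow\ \Psi(u,s)\in[-2,2]^2 .
\end{equation}

\paragraph{Case of paths}
We use the flat model. Let $\gamma_i$ be the piecewise linear function with $\gamma_i(k)=e_i(k)$ at the integers. It is $1$-Lipschitz. For $s\in(-1,1)$ put $\sigma(s)=|s|/(1-|s|)$ and $\varphi_i(s)=\sum_{\ell<i}\gamma_\ell(\sigma(s))$. Here~\eqref{eq.window} holds with $\epsilon(s)=1$.

\bigskip

In both cases, the approximation theorem quoted above provides real-analytic functions $\psi_i$ on $J$ with $|\psi_i-\varphi_i|\leq\epsilon$. Each $\gamma_\ell$ tends to $+\infty$, so~\eqref{eq.diverge} holds. Let $f$ be the map obtained from $\Psi$ and the $\psi_i$ in section~\ref{ss.gluing}. By Lemma~\ref{lemm.plane} it has the regularity required in Proposition~\ref{prop.realization}, and it remains to compute its entropy.

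\subsection{Generalized entropy of $f$}

By Proposition~\ref{prop.coding}, the equality $o(f)=o$ follows from the two bounds below.

\paragraph{Lower bound}
Fix $m$, and let $K$ be the union of the squares $[-2,2]^2\subset P_i$ for $i\in I_m$. We show that $p_{\bg^m}\leq p_K$.

Given $k$, choose $s$ with $s=k$ in the general case, and with $\sigma(s)=k$ in the case of paths. Let $i_0=\min I_m$ and $z=(\varphi_{i_0}(s),s)\in P_0$. For $i\in I_m$, the number $\varphi_i(s)-\varphi_{i_0}(s)$ is the integer $t_i(k)-t_{i_0}(k)$. At this time the orbit of $z$ is at $(\varphi_i(s),s)$. In $P_i$ this is the point $\Psi(\varphi_i(s)-\psi_i(s),s)$, which belongs to $[-2,2]^2$ by~\eqref{eq.window}. So the sets with gap vector $g^m(k)$ are patterns of $\cK(K)$, as wanted.

\paragraph{Upper bound}
Every compact subset of $P$ is contained, for some $N$, in the union $K$ of the squares $[-N,N]^2\subset P_i$ for $1\leq i\leq N$. We show that
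\begin{equation}\label{eq.upper}
p_K\preceq n^2+p_{\bg^1}+\dots+p_{\bg^N}.
\end{equation}

Let $B=2N+3$. Say that two subsets of $\bbZ$ are \emph{close} if their Hausdorff distance is at most $B$. A set with at most $N$ elements is close to at most $2^{(2B+1)N}$ sets, and a set close to a subset of $[1,n]$ lies in $[1-B,n+B]$. By the first point of Lemma~\ref{lemm.growth}, the number of subsets of $[1,n]$ which are close to a pattern of $\cK_{\bg^m}$ is therefore $O(p_{\bg^m}(n))$. Likewise, $O(n^2)$ subsets are close to a set with at most two elements. Sets of bounded diameter contribute $O(n)$.

Let $F\subset[1,n]$ be a non-empty pattern of $\cK(K)$, and let $z$ satisfy $f^t(z)\in K$ for all $t\in F$. If $z\notin P_0$, its orbit meets only one of the $P_i$, and $\diam F\leq2N$. So assume $z=(u,s)\in P_0$. For $t\in F$ choose $i(t)\leq N$ such that
\begin{equation}\label{eq.visit}
\Psi\big(u+t-\psi_{i(t)}(s),s\big)\in[-N,N]^2,
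\end{equation}
and let $I=\{i(t):t\in F\}$. Since $\Psi$ moves the first coordinate by at most $1$, and $\epsilon\leq1$,
\begin{equation}\label{eq.time}
|t-(\varphi_{i(t)}(s)-u)|\leq N+2\qquad\text{for all } t\in F.
\end{equation}

Consider the general case. Take $s_0$ from Lemma~\ref{lemm.channel} with $R=N$ and $\delta=\theta_N/4$, so large that also $\epsilon(s)<\delta$ for $|s|\geq s_0$. If $|s|<s_0$, then~\eqref{eq.time} bounds the diameter of $F$ independently of $n$. If $|s|\geq s_0$, then~\eqref{eq.visit} gives $\dist(u-\varphi_i(s),\bbZ)<2\delta$ for all $i\in I$. Hence
$$
\dist(\varphi_j(s)-\varphi_i(s),\bbZ)<\theta_N\qquad\text{for all } i,j\in I.
$$
If $I$ has at most two elements, \eqref{eq.time} shows that $F$ is close to a set with at most two elements. Otherwise Lemma~\ref{lemm.resonance} applies. Then $I\subset I_m$ for some $m\leq N$, and by~\eqref{eq.time} there is $k$ such that $F$ is close to
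$$
H=\{t_i(k)-\lfloor u\rfloor:\ i\in I\},
$$
which is a pattern of $\cK_{\bg^m}$. This proves~\eqref{eq.upper}.

In the case of paths, let $k=\lfloor\sigma(s)\rfloor$. Then $|\varphi_i(s)-t_i(k)|\leq N$ for $i\leq N$, so $F$ is close to the set $H$ defined by the same formula. If $I$ lies in one block $I_m$, then $H\in\cK_{\bg^m}$. Otherwise $k+1\leq\diam H<n+2B$. As $H$ is determined by $I$, $k$ and $\min H$, there are only $O(n^2)$ such sets. This gives~\eqref{eq.upper} again, and completes the proof of Proposition~\ref{prop.realization}. \qed

\subsection{Paths with prescribed growth}

\begin{proof}[Proof of Lemma~\ref{lemm.path}]
Choose an integer $d\geq2$ with $a\preceq n^{d+1}$, and let $L=4d+1$. Put $b(n)=\lambda\,a(2Ln)/n$, where $\lambda>0$ is so small that $b(n)\leq n^d$ for all $n$. The sequence $b$ is non-decreasing, and $n\preceq b$. For $j\geq1$ let
$$
\beta_j=\lfloor b(2^j)\rfloor-\lfloor b(2^{j-1})\rfloor\leq2^{jd}.
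$$
Call two lattice points adjacent if they differ by at most $1$ in each coordinate. Starting from the diagonal of the cube $\{2^j,\dots,2^{j+1}\}^d$ and adding adjacent points one at a time, we get a connected subset $\Lambda_j$ of this cube, containing the diagonal, with $\max(2^j+1,\beta_j)$ elements. Consecutive sets $\Lambda_j$ share exactly one point, a corner. Let $\bg$ be a path which visits all the points of $\Lambda_1$, then all those of $\Lambda_2$, and so on, and no other point.

A pattern with at least two elements that comes from $\Lambda_j$ has diameter at least $2^j$. Hence
$$
p_\bg(n)\leq1+n+2^{d+1}n\sum_{2^j<n}\sharp\Lambda_j\preceq n\,(n+b(n))\preceq a(2Ln).
$$

For the lower bound, let $2^{j-1}\leq n<2^j$. The set $\Lambda_1\cup\dots\cup\Lambda_j$ has at least $\frac12(\beta_1+\dots+\beta_j)\geq\frac12(b(n)-2)$ elements. Each of them is the gap vector of a set of diameter at most $4dn$, which has at least $n$ translates in $[1,Ln]$. So $a(2Ln)\preceq p_\bg(Ln)$. For $n'\geq L$ and $n=\lfloor n'/L\rfloor$ we have $Ln\leq n'\leq2Ln$, and it follows that $a(n')\preceq p_\bg(n')$. The lemma holds with $C=2L$.
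\end{proof}

We end with two applications. The \emph{lower polynomial entropy} is $\lim_{\varepsilon\to0}\liminf_n\log S(n,\varepsilon)/\log n$; the polynomial entropy is defined in the same way with $\limsup$.

\begin{coro}
Among the Brouwer homeomorphisms which are time one maps of real-analytic Hamiltonian flows:
\begin{enumerate}
\item there is $f$ with $o(f)\leq[n^3]$ and $o(f^2)\neq o(f)$;
\item for all $2\leq\alpha\leq\beta\leq+\infty$, there is $f$ with lower polynomial entropy $\alpha$ and polynomial entropy $\beta$.
\end{enumerate}
\end{coro}

\begin{proof}
The sequence $a$ of Example~2 becomes admissible after changing finitely many terms. Lemma~\ref{lemm.path} and Proposition~\ref{prop.realization} give $f$ with $o(f)=[p]$ and $a(n)\preceq p(n)\preceq a(Cn)\preceq n^3$. If $[p]$ were linearly invariant, we would have $p(n)\preceq p(\lfloor n/C\rfloor)\preceq a(n)$ for $n\geq C$. Then $o(f)=[a]$, which Example~2 excludes.

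For the second point, suppose $o(f)=\sup_m[p_m]$. By Lemma~\ref{lemm.diagonal}, the two entropies are the limits, as $m\to\infty$, of the lower and upper limits of $\log(p_1+\dots+p_m)(n)/\log n$. If $\alpha=+\infty$, apply Theorem~\ref{theo.list} to the sequences $n^{m+1}$. Otherwise let $n_0=1$ and $n_{k+1}=2^{n_k}$, and for finite $\tau\geq\alpha$ set
$$
a_\tau(n)=\max(n^\alpha,\,n\,n_k^{\tau-1})\qquad\text{for } n_k\leq n<n_{k+1}.
$$
This sequence is admissible and lies between $n^\alpha$ and $n^\tau$. It equals $n^\tau$ at each $n_k$. It equals $n^\alpha$ on $[n_k^\tau,n_{k+1})$, and $n_{k+1}/n_k^\tau\to\infty$, so linear changes of time do not alter the two exponents. Apply Theorem~\ref{theo.list} to $a_\beta$ if $\beta$ is finite, and to the sequences $a_{\alpha+m}$ if $\beta=+\infty$.
\end{proof}

The case $\alpha=\beta$ recovers the existence part of the theorem of Hauseux and Le Roux, with real-analytic area preserving examples.

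\begin{thebibliography}{GMZ24}

\bibitem[BLR03]{BLR03}
F.~B\'eguin and F.~Le Roux.
Ensemble oscillant d'un hom\'eomorphisme de Brouwer, hom\'eomorphismes de Reeb.
\emph{Bull. Soc. Math. France} 131 (2003), 149--210.

\bibitem[BZ21]{BZ21}
J.~Bell and E.~Zelmanov.
On the growth of algebras, semigroups, and hereditary languages.
\emph{Invent. Math.} 224 (2021), 683--697.

\bibitem[CdP23a]{CP23a}
J.~Correa and H.~de Paula.
Polynomial entropy of Morse--Smale diffeomorphisms on surfaces.
\emph{Bull. Sci. Math.} 182 (2023).

\bibitem[CdP23b]{CP23b}
J.~Correa and H.~de Paula.
Flexibility of generalized entropy for wandering dynamics.
arXiv:2303.14780.

\bibitem[CP21]{CPu}
J.~Correa and E.~R. Pujals.
Orders of growth and generalized entropy.
\emph{J. Inst. Math. Jussieu}, published online 2021; arXiv:2003.01257.

\bibitem[GMZ24]{GMZ24}
B.~Greenfeld, C.~G. Moreira and E.~Zelmanov.
On the complexity of subshifts and infinite words.
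arXiv:2408.03403.

\bibitem[GS79]{GS79}
R.~E. Greene and K.~Shiohama.
Diffeomorphisms and volume-preserving embeddings of noncompact manifolds.
\emph{Trans. Amer. Math. Soc.} 255 (1979), 403--414.

\bibitem[Hir76]{Hir76}
M.~W. Hirsch.
\emph{Differential topology}.
Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[HLR19]{HLR19}
L.~Hauseux and F.~Le Roux.
Polynomial entropy of Brouwer homeomorphisms.
arXiv:1712.01502; \emph{Ann. H. Lebesgue} 2 (2019), 39--57.

\bibitem[Mar13]{Mar13}
J.-P. Marco.
Polynomial entropies and integrable Hamiltonian systems.
\emph{Regul. Chaotic Dyn.} 18 (2013), 623--655.

\bibitem[MPS25]{MPS25}
F.~A.~C.~L. Marinho, H.~de Paula and L.~H.~R. de Souza.
Entropy for generalized parabolic dynamics.
arXiv:2507.00203.

\bibitem[Nak95]{Nak95}
H.~Nakayama.
A non flowable plane homeomorphism whose non Hausdorff set consists of two disjoint lines.
\emph{Houston J. Math.} 21 (1995), 569--572.

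\end{thebibliography}

\end{document}
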